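# Analytic Integrals, Chaos and Falling in Figure Skating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of independent real-analytic first integrals of the three-dimensional skater of Gzenda and Putkaradze, for an arbitrary inertia tensor. Let $A_1$ be the offset of the center of mass along the blade. There are three integrals exactly when $A_1=0$ and the blade is parallel to a principal axis. There are two in all other cases with $A_1=0$, and in one new family with $A_1\neq0$, where the second integral is quadratic in the velocities. In every remaining case the energy is the only integral. When the blade is parallel to a principal axis, we prove that every sufficiently small offset $A_1\ne0$ creates a topological horseshoe. We also show that, for realistic parameters with $A_1\neq0$, almost every motion ends in a fall, so that no recurrent chaotic motion stays above the ice.

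## 1 Introduction

A skater glides, turns and leans. The classical model of a blade on ice, Chaplygin's sleigh [3], is planar and describes only gliding and turning. Gzenda and Putkaradze [1] included leaning by treating the skater as a heavy rigid body on a single blade. For a diagonal inertia tensor, they proved that integrals linear in the momenta exist if and only if $A_1=0$. For $A_1\ne0$ they reported chaos in simulations, and they left open whether nonlinear integrals exist for special parameters. Subsequent work has treated the control of a skater [2]. We know of no stronger result on integrability, and of no proof of chaos in this model.

Here we remove the restrictions on both the form of the integral and the inertia tensor. For diagonal tensors, the condition $A_1=0$ turns out to be necessary for any additional analytic integral, even one defined only near a straight upright glide. For general tensors it is not necessary, and we find the only exception.

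Several classical ideas enter the proofs. We use Poincaré's resonance obstructions to integrals [4, 5] and the spiralling near a saddle-focus familiar from Shilnikov's work [6]. The horseshoe is constructed by stretching of paths, in the spirit of [7, 8].

Section 2 reduces the equations to a convenient form. Section 3 classifies the integrals. Section 4 proves the results on chaos and falling, and Section 5 lists what remains open.

## 2 Set-up and reduced equations of motion

### 2.1 Variables and constraints

We use the model of [1]. The frame $\mathbf E_1,\mathbf E_2,\mathbf E_3$ is attached to the skate, with $\mathbf E_1$ along the blade. In this frame, $\boldsymbol\Gamma$ is the vertical, $\mathbf A$ is the center of mass relative to the contact point, and $\mathbb I=(I_{ij})$ is the central inertia tensor. The constraints on $\boldsymbol\Gamma$, the angular velocity $\boldsymbol\Omega$ and the velocity $\mathbf Y$ of the contact point are

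$$\langle\mathbf E_1,\boldsymbol\Gamma\rangle=0,\qquad \boldsymbol\Omega=u\mathbf E_1+\omega\boldsymbol\Gamma,\qquad \mathbf Y=v\mathbf E_1 .$$

Throughout, $g>0$ and $\ell=(A_2^2+A_3^2)^{1/2}>0$. The body is not contained in a plane, which means that $\mathbb J=\frac12(\operatorname{tr}\mathbb I)\,\mathrm{Id}-\mathbb I$ is positive definite.

In calculations we take $m=g=\ell=1$ and rotate $\mathbf E_2,\mathbf E_3$ about the blade so that $\mathbf A=(a,0,1)$. Then $\boldsymbol\Gamma=(0,\sin\theta,\cos\theta)$ and $\dot\theta=u$. The height of the center of mass is $h=\cos\theta$. Define

$$K=\langle\mathbb I\mathbf E_1,\boldsymbol\Gamma\rangle,\quad F=\langle\mathbb I\boldsymbol\Gamma,\boldsymbol\Gamma\rangle,\quad B=I_{11}+1,\quad G=K-ah,\quad D=F+a^2,$$

$$\Delta=BD-G^2>0,\quad M=\Delta/D,\quad Q=aG+hD=aK+hF,\quad N=aB+hG .$$

These satisfy $ND-GQ=a\Delta$. A prime denotes $d/d\theta$, and the subscript $0$ on these functions denotes the value at $\theta=0$. We write $G=G_0\cos\theta+G_1\sin\theta$. The blade is parallel to a principal axis exactly when $K\equiv0$.

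### 2.2 Equations of motion

With $\mathbf P=\mathbf Y+\boldsymbol\Omega\times\mathbf A$ and $\boldsymbol\Pi=\mathbb I\boldsymbol\Omega+\mathbf A\times\mathbf P$, the equations of [1] read

$$\dot{\boldsymbol\Pi}+\boldsymbol\Omega\times\boldsymbol\Pi-\boldsymbol\Gamma\times\mathbf A+\mathbf Y\times\mathbf P=\kappa\,\mathbf E_1\times\boldsymbol\Gamma,\qquad \dot{\mathbf P}+\boldsymbol\Omega\times\mathbf P=\lambda\boldsymbol\Gamma+\mu\,\mathbf E_1\times\boldsymbol\Gamma .$$

Put $w=v+\omega\sin\theta$, $q=Bu+G\omega$ and $p=Gu+D\omega$. In the hybrid frame $(\mathbf E_1,\boldsymbol\Gamma,\mathbf E_1\times\boldsymbol\Gamma)$ of [1],

$$\mathbf P=(w,\,-u\sin\theta,\;hu-a\omega),\qquad \boldsymbol\Pi=(q,\;p+w\sin\theta,\,-G'u-\tfrac12D'\omega-hw).$$

In this frame $\dot{\mathbf Z}+\boldsymbol\Omega\times\mathbf Z$ has components $(\dot Z_1+\omega Z_3,\dot Z_2,\dot Z_3-\omega Z_1)$. The three equations free of multipliers are therefore, with $\sigma=1$,

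$$\dot q=G'u\omega+\tfrac12D'\omega^2+\sigma\sin\theta+h\omega w,\qquad \dot p=-a\omega w,\qquad \dot w=\omega(a\omega-hu). \tag{1}$$

Since $\omega=(p-Gu)/D$, the first and third equations can also be written as

$$M\dot u+\tfrac12M'u^2=\sigma\sin\theta+\frac{D'p^2}{2D^2}+\frac QD\,\omega w,\qquad \dot w=\frac{(p-Gu)(ap-Qu)}{D^2}. \tag{2}$$

Together with $\dot\theta=u$, they define an analytic vector field $X$ on $\mathcal X=S^1\times\mathbb R^3$. Its energy, and its divergence in the coordinates $(\theta,q,p,w)$, are

$$E=\tfrac12Mu^2+\frac{p^2}{2D}+\tfrac12w^2+\sigma\cos\theta,\qquad \operatorname{div}X=-\frac{wN}{\Delta}. \tag{3}$$

### 2.3 Symmetries and straight glides

The involution $\mathcal R(\theta,u,p,w)=(\theta,-u,-p,-w)$ reverses time. Changing the signs of $a,K,\omega,p,w$ preserves (1), so we take $a\ge0$.

The substitution $(\theta,\omega,p)\mapsto(\theta+\pi,-\omega,-p)$ changes only the sign of $\sigma$. We use it to study the lowest position of the center of mass, and call the system with $\sigma=-1$ the *lower chart*.

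The equilibria $\theta=u=p=0$, with $w$ arbitrary, are the straight glides. They are upright when $\sigma=1$. For $w\neq0$, the characteristic polynomial of such an equilibrium on its energy level is

$$\Delta_0s^3+N_0ws^2-\sigma(D_0s+aw)=\frac{(\Delta_0s^2-\sigma D_0)(D_0s+aw)+G_0Q_0ws^2}{D_0}. \tag{4}$$

## 3 Constants of motion and the classification of integrable cases

We call an analytic integral $\Phi$ on a connected open set *trivial* if $d\Phi\wedge dE\equiv0$. By analyticity, $\Phi$ is trivial as soon as it is constant on nonempty open pieces of uncountably many energy levels.

**Theorem 1** (*On the number of analytic integrals*). The maximal number of functionally independent real-analytic first integrals on $\mathcal X$, including the energy, is:

1. three, if $A_1=0$ and $I_{12}=I_{13}=0$;
2. two, if $A_1=0$ and $(I_{12},I_{13})\neq(0,0)$;
3. two, if $A_1\neq0$ and
$$I_{22}=I_{33},\qquad I_{23}=0,\qquad \mathbb I\mathbf A\parallel\mathbf E_1; \tag{5}$$
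4. one, in all other cases.

In case 2 the additional integral is $p$. In case 3 it is, in the original units,

$$H=\frac12\Big[I_{11}+m\ell^2-\frac{I_{22}+mA_1^2}{A_1^2}\langle\mathbf A,\boldsymbol\Gamma\rangle^2\Big]u^2+mg\langle\mathbf A,\boldsymbol\Gamma\rangle. \tag{6}$$

Moreover, if $aG_0Q_0N_0\neq0$, every analytic integral on a connected neighborhood of an upright glide is trivial. This condition holds for every diagonal tensor with $A_1\ne0$.

**Proof. Part A (cases 1–3).** Let $a=0$. Then $p$ is conserved by (1). If also $K\equiv0$, then $w+p\beta(\theta)$ is conserved, where

$$\beta(\theta)=\int_0^\theta \frac hF\,d\theta .$$

This function is periodic because $h/F$ changes sign under $\theta\mapsto\theta+\pi$. These are the integrals found in [1], and a nonzero vector field in dimension four cannot have more than three.

Now let $a=0$ and $K\not\equiv0$. In the lower chart there is a family of equilibria given by

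$$u=0,\qquad \sin\theta=\frac{D'p^2}{2D^2}+\frac{hpw}{D},$$

parametrized by small $(p,w)$. The angle $\theta$ is nonconstant on this family and is unchanged by $\mathcal R$. Hence $wK(\theta)>0$ on a nonempty open part of it, arbitrarily close to the origin.

There, the two nonzero eigenvalues are complex conjugate, and their sum is $-whK/\Delta<0$ by (3). Each such equilibrium attracts a neighborhood in its level surface of $(E,p)$. Every integral is therefore a function of $(E,p)$ on an open set, and there is no third analytic integral.

Next, condition (5) is equivalent to $Q\equiv0$. Indeed, $Q=aK+hF$ contains a third harmonic unless $F$ is constant, and for constant $F$ we have $Q=\langle\mathbb I\mathbf A,\boldsymbol\Gamma\rangle$. Under (5), $D$ is constant and $G=-hD/a$. The first equation of (2) then decouples and conserves $\frac12Mu^2+\sigma\cos\theta$, which is (6).

Write $w=r\cos\chi$ and $p=\sqrt D\,r\sin\chi$. Then $r^2=2(E-H)$ is constant, and

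$$\dot\chi=-\frac{ar}{D}\sin\chi-\frac{hu}{\sqrt D}. \tag{7}$$

For $r>0$ and small oscillations about the lowest position, the forcing in (7) is small and periodic. So (7) has an attracting periodic solution near $\chi=0$. As before, every integral is a function of $(E,H)$ on an open set.

**Part B (case 4).** Let $a>0$ and $Q\not\equiv0$, and suppose that $\Phi$ is a nontrivial analytic integral. We obtain a contradiction in five cases, which exhaust all possibilities.

*B1. The case $G_0Q_0N_0\neq0$.* Suppose that $\Phi$ is nonconstant on an energy level near an upright glide. Its lowest nonconstant Taylor term is then an integral of the linearized system. Hence the roots of (4) satisfy a relation $\sum k_js_j=0$ with nonnegative integers $k_j$, not all zero.

Since $\Phi$ is nontrivial, one such relation holds for infinitely many $w$. The product of $\sum k_js_j$ over all permutations of the roots is a polynomial in $w$, so it vanishes identically. Thus some relation holds identically near $w=0$, where the roots are

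$$s_{1,2}=\pm\sqrt{D_0/\Delta_0}+O(w),\qquad s_3=-aw/D_0+O(w^2).$$

Setting $w=0$ gives $k_1=k_2$. The formula for the sum of the roots then gives $(k_3-k_1)s_3=k_1N_0w/\Delta_0$.

If $k_3=k_1$, then $N_0=0$. Otherwise $s_3$ is linear in $w$, so $s_3=-aw/D_0$, and (4) gives $G_0Q_0=0$. Both conclusions are excluded.

This argument is local. When $K\equiv0$ we have $G_0=-a$, $Q_0=F_0$ and $N_0=aI_{11}$. The final assertions of the theorem follow.

*A return map for B2 and B3.* In the lower chart, take $E=-1+\varepsilon^2$ and divide $\theta,u,p,w$ by $\varepsilon$. The scaled system is analytic in $\varepsilon$. At $\varepsilon=0$ it is a harmonic oscillator with $p,w$ constant and with energy

$$\rho=1-\tfrac12kp^2-\tfrac12w^2,\qquad k=1/D_0 .$$

The return map $\mathcal T_\varepsilon$ to $\{u=0,\ \theta>0\}$ is analytic in $(\varepsilon,p,w)$ where $\rho>0$. The oscillator has mean values $\overline u=0$ and $\overline{u^2}=\rho/M_0$. Therefore

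$$\mathcal T_\varepsilon=\mathrm{id}+2\pi\sqrt{M_0}\,\varepsilon V+O(\varepsilon^2),\qquad V=k\Big(-apw,\;akp^2+\frac{G_0Q_0}{\Delta_0}\rho\Big). \tag{8}$$

(Averaged equations of this form also describe the rattleback [9].)

Restrict $\Phi$ to the section, subtract a function of $\varepsilon$, and divide by a power of $\varepsilon$. This gives an invariant $\Phi_0+O(\varepsilon)$ of $\mathcal T_\varepsilon$, where $\Phi_0$ is nonconstant and $V\Phi_0=0$. Every closed regular level curve of $\Phi_0$ therefore continues to an invariant curve of $\mathcal T_\varepsilon$.

*B2. The case $G_0Q_0=0$, $G\not\equiv0$.* We first show that $\mathcal T_\varepsilon(0,0)=(0,0)$.

Here $V=akp\,(-w,kp)$, so $\Phi_0$ is a function of $kp^2+w^2$. Along each small level ellipse, the first component of $V$ has a simple zero at $p=0$, $w>0$. By the implicit function theorem, each continued invariant curve contains a fixed point near this zero. These fixed points project onto an open set in the $(\varepsilon,w)$ plane.

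Write $(\mathcal T_\varepsilon-\mathrm{id})/\varepsilon=(f_1,f_2)$. By Weierstrass preparation and division near the origin, the equations $f_2=f_1=0$ are equivalent to

$$p^2+d_1p+d_0=0,\qquad r_1p+r_0=0 .$$

The coefficients are analytic in $(\varepsilon,w)$. At $\varepsilon=0$, the function $r_1$ is a nonzero multiple of $w$ and the other coefficients vanish.

The fixed points just found force $r_0^2-d_1r_0r_1+d_0r_1^2\equiv0$. Analytic germs form a unique factorization domain, so $r_1$ divides $r_0$. Hence the analytic graph $p=\bar p(\varepsilon,w)=-r_0/r_1$ consists of fixed points, and it contains all nearby fixed points with $r_1\ne0$. The set of fixed points is invariant under $\mathcal R$. Thus $\bar p$ is odd in $w$, and $\bar p(\varepsilon,0)=0$, as claimed.

Return to the unscaled variables. We have shown that the solution starting from rest at a small angle $\theta=\delta$ is periodic, with period $T$ close to $2\pi\sqrt{M_0}$. By reversibility it is at rest again at time $T/2$. During this half period, $\theta$ decreases from $\delta$ to $-\delta$.

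Let $n\ge1$ be the order of vanishing at $\theta=0$ of the function

$$f=\frac{GQ}{D^2\sqrt M}.$$

Equations (1) and (2) give $|\dot p|\le C\delta|w|$ and $|\dot w|\le C(\delta^{n+2}+\delta|p|)$. Consequently

$$w=O(\delta^{n+2}),\qquad p=O(\delta^{n+3}),\qquad \dot w=\frac{GQu^2}{D^2}+O(\delta^{n+4}).$$

Conservation of energy gives $|u|=\sqrt{2(\cos\theta-\cos\delta)/M}+O(\delta^{n+2})$. For any function $\psi=O(\theta^j)$, it follows that

$$\int_0^{T/2}\psi\,\dot w\,dt=\sqrt2\int_{-\delta}^{\delta}\psi f\sqrt{\cos\theta-\cos\delta}\;d\theta+O(\delta^{n+j+4}). \tag{9}$$

For $\psi=1$ the left side is zero. For $\psi=\gamma:=\int_0^\theta(G/D)\,d\theta$, integration by parts shows that it equals

$$\int_0^{T/2}\omega w\,dt-\int_0^{T/2}\frac{pw}{D}\,dt=O(\delta^{2n+5}),$$

since the first integral vanishes by $\dot p=-a\omega w$. The order $j$ of $\gamma$ is 1 or 2, so this is $O(\delta^{n+j+4})$.

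A term $\theta^i$ of $\psi f$ contributes nothing to (9) when $i$ is odd, and contributes a quantity of exact order $\delta^{i+2}$ when $i$ is even. So for both choices of $\psi$, the even Taylor coefficients of $\psi f$ vanish up to order $n+j+1$. For $\psi=1$, this says that $n$ is odd and that $f$ has no term $\theta^{n+1}$.

If $G_0\ne0$, then $\gamma f$ has exact order $n+1$. This number is even, which is a contradiction.

If $G_0=0$, then $G=G_1\sin\theta$ and $Q_0=D_0$, so $n=1$ and $j=2$. The $\theta^2$ term of $f$ and the $\theta^4$ term of $\gamma f$ both vanish. Hence $\gamma$ has no cubic term, which means that $D'(0)=0$. But then the $\theta^2$ coefficient of $f$ is $aG_1^2/(D_0^2\sqrt B)\neq0$, again a contradiction.

*B3. The case $N_0=0$, $G_1\neq0$.* Now $G_0=-aB$, $G_0Q_0=-a\Delta_0$ and $N=G_1\theta+O(\theta^2)$. The field

$$V=ak(-pw,\;kp^2-\rho)$$

is divergence free and has the integral $p\rho$. It has a center at $w=0$, $kp^2=\rho=2/3$, $p>0$.

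Choose a small disc $\mathcal D=\{p\rho\geq\mathrm{const}\}$ about this center, bounded by a regular level curve of $\Phi_0$. The continued invariant curve sweeps out an invariant solid torus in the energy level. Let brackets denote the mean over this torus, in unscaled variables, with respect to the measure induced by $d\theta\,dq\,dp\,dw$. After scaling, this measure tends to the product of area on $\mathcal D$ and uniform measure in the phase of the oscillator. In particular, cubic terms that are odd in $w$ have mean $o(\varepsilon^3)$.

By the divergence theorem, $\langle\operatorname{div}(fX)\rangle=0$ for every smooth function $f$. The choice $f=1$ gives $\langle w\theta\rangle=o(\varepsilon^3)$. For $f=wq$, equations (1) give

$$\operatorname{div}(wqX)=-w\theta+w\big(G'u\omega+\tfrac12D'\omega^2\big)+\omega w^2+q\omega(a\omega-u)+O(\varepsilon^4).$$

To leading order, $q=B(u-a\omega)$ and $\omega=k(p+aBu)$. Put $b=a^2Bk$, so that $M_0=B(1-b)$ and $0<b<1$. Averaging over the phase and letting $\varepsilon\to0$, we obtain

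$$\iint_{\mathcal D}p\,\big[w^2-(1-3b)\rho-bkp^2\big]\,dp\,dw=0 .$$

The function $V(pw)=akp\,(kp^2-\rho-w^2)$ also has zero integral over $\mathcal D$. Combining the two identities gives

$$\iint_{\mathcal D}p\,\big[(1-b)w^2-(1-2b)\rho\big]\,dp\,dw=0 .$$

If $b=1/2$, the integrand is positive almost everywhere. If $b\neq1/2$, it has constant sign on a sufficiently small disc. Both cases give a contradiction.

*B4. The case $N_0=0$, $G_1=0$.* Here $G=-aBh$ and $I_{13}=-aI_{11}$. Positivity of $\mathbb J$ gives

$$a^2I_{11}^2=J_{13}^2<J_{11}J_{33}<J_{11}I_{11},\qquad F>J_{11}.$$

Hence $D>a^2B$ for all $\theta$. Take $\sigma=1$ and define

$$\Psi=E-\frac{w^2}{2}-\frac{p^2}{2a^2B}=\frac12Mu^2-\frac12\Big(\frac1{a^2B}-\frac1D\Big)p^2+\cos\theta .$$

By (1),

$$\dot\Psi=\frac{D-a^2B}{aB}\,w\omega^2 . \tag{10}$$

Suppose that $\omega$ vanishes on a time interval. By analyticity it vanishes for all time, so $p=-aB\frac{d}{dt}\sin\theta$ is constant. Then $\theta$ is constant and the solution is an equilibrium. This remains true if gravity is removed. Thus $\Psi$ increases strictly along nonconstant solutions while $w>0$.

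Let $O$ be the equilibrium at $\theta=\pi$ with a large speed $w_0>0$. Let $O'$ be the upright glide with $w>0$ and the same energy. Then $\Psi(O)=-1$ and $\Psi(O')=1$. By (4), both are saddle-foci, with $\dim W^u(O)=\dim W^s(O')=2$.

For large $w_0$, every orbit of $W^u(O)$ satisfies $w>w_0/2$ for as long as $\Psi\le2$. To see this, suppose otherwise, and consider the first time at which $w=w_0/2$. Divide velocities by $w_0$, multiply time by $w_0$, and let $w_0\to\infty$. On the preceding unit of time we obtain a limiting solution without gravity. It has $w\ge1/2$, final value $w=1/2$, and kinetic energy $1/2$. The increase of the scaled $\Psi$ is at most $3/w_0^2$, so (10) gives $\omega\equiv0$ in the limit. The limit is then an equilibrium with kinetic energy $1/8$, a contradiction.

By LaSalle's principle, each nonconstant orbit of $W^u(O)$ either reaches $\Psi=2$ or converges to $O'$. We claim that both alternatives occur.

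Lift $\theta$ to $\mathbb R$, and let $\mathcal C$ be a small circle about $O$ in $W^u(O)$ meeting each orbit once. The unstable eigenvectors have $\theta\ne0$ and nonreal ratio $u/\theta$. So the projection of $\mathcal C$ to the $(\theta,u)$ plane winds once around $(\pi,0)$. The flow preserves this winding number, because $\Psi>-1$ excludes $(\theta,u)=(\pi,0)$.

If all the orbits reached $\Psi=2$, we would obtain a curve with $u\neq0$ everywhere, and such a curve has winding number zero. If all converged to $O'$, the convergence would be uniform, by Dini's theorem applied to $\Psi$. The curve would then lie near one lift of $O'$, again with winding number zero. This proves the claim.

The points of $\mathcal C$ converging to $O'$ thus form a nonempty proper closed subset. Hence $W^u(O)$ contains an arc with one endpoint on $W^s_{\rm loc}(O')$ and no other point on $W^s(O')$.

Near $O'$, choose analytic coordinates $(x,\zeta)\in\mathbb R\times\mathbb C$ on the energy level, with $W^s_{\rm loc}=\{x=0\}$ and $W^u_{\rm loc}=\{\zeta=0\}$. We can arrange that $\arg\zeta$ rotates at a rate bounded away from zero. The time needed to reach a section $x=\mathrm{const}\neq0$ tends to infinity at the endpoint of the arc. So the image of the arc on this section is a spiral converging to $\zeta=0$.

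The integral $\Phi$ is constant on $W^u(O)$, and hence on the spiral. The spiral meets each ray at points accumulating at $0$, so $\Phi$ is constant on the section. This holds for every large $w_0$, and $\Phi$ is trivial.

*B5. The case $G\equiv0$.* Take $\sigma=1$. The hypersurface $p=0$ is invariant. On it, $w$ is constant and $\theta$ moves as a pendulum with energy $H=\frac12Bu^2+\cos\theta$. Along the rotations with $H>1$ and $u>0$, expand

$$\Phi=\phi(H,w)+p\,\Phi_1(\theta,u,w)+O(p^2).$$

Evaluating at $\theta=\pi$ shows that $\phi$ is analytic near $(H,w)=(1,0)$. The terms linear in $p$ in $\dot\Phi=0$ give

$$\dot\Phi_1-\frac{aw}{D}\,\Phi_1=\frac{hu}{D}\,(\phi_w-w\phi_H).$$

By compactness, this identity extends to complex $w$ in a fixed disc about $0$, uniformly for $H$ near $1$.

Put $w=i\nu/a$ with $\nu$ small and real, and let $\tau(\theta)=\int_\pi^\theta d\theta/(Du)$. Whenever $\nu\,[\tau(2\pi)-\tau(0)]\in2\pi\mathbb Z$, integration over one rotation gives

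$$(\phi_w-w\phi_H)\int_0^{2\pi}e^{-i\nu\tau}\,\frac hD\,d\theta=0 .$$

For fixed $\nu\neq0$ this resonance occurs along a sequence $H\downarrow1$, because $\tau(2\pi)-\tau(0)\to\infty$.

In this limit the integral tends to the Fourier transform in $\tau$ of $hu$ along the separatrix. That function is nonzero and decays exponentially. Its transform is therefore analytic, and does not vanish for small $\nu\neq0$. It follows that $\phi_w-w\phi_H\equiv0$, so $\phi=\phi_*(H+w^2/2)$ for an analytic function $\phi_*$.

The integral $\Phi-\phi_*(E)$ vanishes on $p=0$ near these rotations. If its leading term were $p^j\Phi_j$ with $j\ge1$, we would have $\dot\Phi_j=jaw\Phi_j/D$. On a periodic orbit with real $w\neq0$, this forces $\Phi_j=0$. Thus $\Phi$ is trivial, and the theorem is proved. ∎

**Remark** (*On the new case*). Condition (5) says that the blade is normal to a circular section of the inertia ellipsoid, and that $\mathbf A$ is conjugate to that section. It resembles Grioli's condition for the heavy top [10]. It is physically realizable: take $\mathbf A=(3,0,1)$, $I_{11}=I_{22}=I_{33}=3$, $I_{13}=-1$ and $I_{12}=I_{23}=0$, which gives principal moments $2,3,4$. In this case the lean is found by a quadrature, and (7) becomes a Riccati equation for $\tan(\chi/2)$.

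**Remark** (*On invariant measures*). If $N_0\ne0$, then by (3) the divergence is nonzero at the equilibria with $\theta=u=p=0$ and $w\neq0$. So there is no invariant measure with a positive $C^1$ density. This covers every diagonal tensor with $A_1\neq0$.

## 4 Chaotic behavior and falling in the non-integrable case

In this section $K\equiv0$. The formulas of Section 2 then give $G=-ah$ and $Q=hF$.

### 4.1 A horseshoe for every small offset

Define the positive constant

$$c=\frac{2}{\sqrt B}\int_0^{2\pi}\frac{\cos^2\theta\,\sin(\theta/2)}{F(\theta)}\,d\theta .$$

It is the integral of $h^2u^2/F$ over time along either separatrix of the pendulum $B\ddot\theta=\sin\theta$.

**Theorem 2** (*On the existence of chaos*). Let the blade be parallel to a principal axis. Fix all parameters except $a$, and fix $e>c^2/8$. There is $\tau_*>0$ such that the following holds for all sufficiently small $a\neq0$.

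On the level $E=1+ea^2$, the return map to $\theta=\pi$ has a compact invariant set with return times at most $\tau_*/a^2$. On this set, the successive signs of $\dot\theta$ define a semiconjugacy onto the full shift on two symbols. In particular, the flow has topological entropy at least $a^2\log2/\tau_*$, and it has an ergodic invariant measure with a positive Lyapunov exponent.

**Proof.** Put $\varepsilon=a^2$, $P=p/a$, $W=w/a$ and $Z=W+P\beta(\theta)$. Let $x\in[-\pi,\pi]$ represent $\theta$. For bounded $(P,Z)$, equations (1)–(3) give $B\dot u=\sin x+O(\varepsilon)$ and

$$\dot P=-\varepsilon\frac{PZ}{F_0}+\varepsilon\,O(|x|+|u|+\varepsilon),\qquad \dot Z=-\frac{h^2u^2}{F}+\varepsilon\frac{P^2}{F_0^2}+\varepsilon\,O(|x|+|u|+\varepsilon), \tag{11}$$

$$\tfrac12Mu^2+\cos x-1=\varepsilon\Big(e-\frac{P^2}{2D}-\frac{W^2}{2}\Big). \tag{12}$$

Let $\phi_\tau$ be the flow of the slow field $(-PZ/F_0,\;P^2/F_0^2)$. It conserves

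$$R(P,Z)=\frac{P^2}{2F_0}+\frac{Z^2}{2}.$$

For $P>0$, the coordinate $Z$ increases along this flow and tends to $\sqrt{2R}$.

*Step 1: one passage.* Start at $\theta=\pi$ with $s=\operatorname{sign}u$. Let $c_s$ be the part of $c$ accumulated on the separatrix of sign $s$ between the bottom and the top. On this section use the coordinates

$$z=(P,\zeta),\qquad \zeta=Z-c_s .$$

Let $T\le\infty$ be the return time. When $T$ is finite, let $s'$ and $z'=(P',\zeta')$ be the new sign and coordinates. Fix $\tau_*$. We claim that the following hold as $\varepsilon\to0$, uniformly for $z$ in a compact set.

- **(a)** If $\varepsilon T\le\tau_*$, then $z'=\phi_{\varepsilon T}(z)-(0,c)+o(1)$.
- **(b)** If $\varepsilon T$ is bounded away from zero, then $R(z)=e+o(1)$.
- **(c)** If $|R(z)-e|$ is bounded away from zero, then $\varepsilon T=o(1)$. In this case $s'=s$ when $R(z)<e$, and $s'=-s$ when $R(z)>e$.

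Assume for the moment that $(P,Z)$ stays in a fixed large ball. By (12), the parts of the passage with $|x|\ge\pi/2$ are traversed monotonically in bounded time. The variables $\xi_\pm=u\pm2B^{-1/2}\sin(x/2)$ satisfy

$$\dot\xi_\pm=\pm B^{-1/2}\cos(x/2)\,\xi_\pm+O(\varepsilon).$$

Integrate the equation for $\xi_-$ forward and the equation for $\xi_+$ backward. For every finite $t_1\le T$ we obtain, with a fixed $\nu>0$,

$$|x|+|u|\le C\big(e^{-\nu t}+e^{-\nu(t_1-t)}+\varepsilon\big),\qquad 0\le t\le t_1. \tag{13}$$

Over times up to $\tau_*/\varepsilon$, the errors in (11) therefore integrate to $O(\varepsilon)$. The term $h^2u^2/F$ contributes only near the two ends of the passage, where the solution converges to the separatrices. Its two contributions tend to $c_s$ and $c-c_{s'}$. In between, Gronwall's inequality shows that $(P,Z)$ follows $\phi_{\varepsilon t}(z)$ up to $o(1)$.

Since $\phi_\tau$ conserves $R$, the solution cannot reach the boundary of a sufficiently large ball. This justifies the temporary assumption and proves (a).

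For (b), take $t_1=\tau/\varepsilon\le T$ with a fixed small $\tau>0$. At time $t_1/2$, (13) gives $|x|+|u|=O(\varepsilon)$. Then (12) gives $R=e+O(\varepsilon)$ at that time, and (b) follows.

The first assertion of (c) follows from (b). If $s'=s$, the solution passes through $x=0$. If $s'=-s$, it passes through $u=0$. Either event occurs in the middle of the passage, where $x=o(1)$ and $R=R(z)+o(1)$. By (12), the first event requires $R(z)\le e+o(1)$, and the second requires $R(z)\ge e-o(1)$. This proves (c).

*Step 2: stretching of paths.* Choose $\delta>0$ with $4\delta<c$ and $(c/2+2\delta)^2<2(e-c\delta)$. On the section of sign $s$, define

$$\mathcal B_s=\{P>0,\ |R(z)-e|\le c\delta,\ |\zeta+c/2|\le2\delta\}.$$

Choose $\tau_*$ so that $\phi_{\tau_*}$ takes this box into $\{\zeta>c/2+2\delta\}$. Call a path in $\mathcal B_s$ *crossing* if it joins the two sides $R=e\pm c\delta$. We show that, for either prescribed sign $s'$, every crossing path has a subpath that is mapped to a crossing path of $\mathcal B_{s'}$.

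The flow is transverse to the section. So $\min(T,\tau_*/\varepsilon)$ is continuous along the path, and the exit sign is locally constant where $T$ is finite. By (c), the two endpoints have opposite exit signs, and both have $\varepsilon T=o(1)$.

Follow the path from the endpoint with exit sign $s'$ to the first point where $\varepsilon T=\tau_*$. Such a point exists, since otherwise the exit sign could not change. On this piece the exit sign is $s'$. By (a), $\zeta'$ passes from below $-c/2-2\delta$ to above $-c/2+2\delta$. Take a subpath on which $\zeta'$ runs across this interval without leaving it.

On this subpath, the slow flow increases $\zeta$ by at least $c-4\delta+o(1)$. Hence $\varepsilon T$ is bounded away from zero. By (a) and (b), $P'>0$ and

$$R(z')=e+\tfrac12\zeta'^2-\tfrac12(\zeta'+c)^2+o(1)=e-c\,(\zeta'+c/2)+o(1).$$

Thus $R(z')$ runs from $e+2c\delta+o(1)$ to $e-2c\delta+o(1)$. A further subpath is mapped to a crossing path of $\mathcal B_{s'}$.

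By iteration, every finite sequence of signs is realized by an orbit visiting $\mathcal B_+\cup\mathcal B_-$ with return times at most $\tau_*/\varepsilon$. Compactness gives the invariant set and all two-sided sequences.

The return map therefore has entropy at least $\log2$. The variational principle and Abramov's formula give the bound for the flow, together with an ergodic measure of positive entropy. By Ruelle's inequality [11], the entropy of this measure is at most the sum of its positive Lyapunov exponents. So at least one exponent is positive. ∎

### 4.2 Motion above the ice

The orbits of Theorem 2 carry the center of mass below the ice. This is allowed by the equations, but it is not physical. We now show that it cannot be avoided.

Return to the original frame of the skate. We say that the skater is *standing* if $\langle\mathbf A,\boldsymbol\Gamma\rangle>0$ and $\langle\mathbf E_3,\boldsymbol\Gamma\rangle>0$.

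**Theorem 3** (*On the fall of an unbalanced skater*). Let $\mathbb I=\operatorname{diag}(I_1,I_2,I_3)$, and suppose that

$$A_1\neq0,\qquad A_3>0,\qquad I_2\ge I_3,\qquad (I_2-I_3)|A_2|<2\sqrt{I_2I_3}\,A_3 . \tag{14}$$

Every motion that remains standing for all $t\ge0$ converges to an upright straight glide. The initial conditions of such motions form a set of Lebesgue measure zero.

The unbalanced skaters simulated in [1] satisfy (14). For them, the last inequality reads approximately $1.15<12.9$.

**Proof.** By reflection we may assume $A_2\ge0$. Put $\theta_*=\arctan(A_2/A_3)$. The standing region is $-\pi/2<\theta<\pi/2-\theta_*$, and

$$F=I_2\sin^2(\theta+\theta_*)+I_3\cos^2(\theta+\theta_*).$$

Define

$$\eta=\beta/h,\qquad \mathcal L=w+\eta\,(aq+hp).$$

Differentiate using (1) and $(h\eta)'=h/F$. The terms in $\omega w$ and $u\omega$ cancel, leaving

$$\frac{\dot{\mathcal L}}{a}=\Big(1+\frac{\eta F'}2\Big)\omega^2+\Big(\frac{I_1+\sin^2\theta}{F}+B\eta\tan\theta\Big)u^2+\eta\sin\theta . \tag{15}$$

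The ratio $\eta/\tan\theta$ lies between $1/\max F$ and $1/\min F$. In the standing region we have $\eta F'\ge0$, except possibly for $-\theta_*<\theta<0$. On that interval $F$ is nondecreasing, so $|\eta|\le\tan\theta_*/F$. Therefore

$$\frac{|\eta F'|}{2}\le\tan\theta_*\,\frac{I_2-I_3}{2\sqrt{I_2I_3}}<1 .$$

Along a standing motion, the velocities are bounded by the energy. Using $aq+hp=Nu+hF\omega$, we obtain positive constants $c_1,C_1$ such that

$$\dot{\mathcal L}\ge c_1\big(\omega^2+u^2+\theta^2+\eta^2u^2\big),\qquad |\mathcal L|\le C_1(1+|\eta u|).$$

If $\mathcal L$ were unbounded, it would eventually satisfy $\dot{\mathcal L}\geq\mathrm{const}\cdot\mathcal L^2$ with a positive constant, and would blow up in finite time. This is impossible, so $\mathcal L$ is bounded.

Hence $\omega^2+u^2+\theta^2$ is integrable over $t\ge0$. It has a bounded derivative, so it tends to zero. Conservation of energy then shows that $w$ converges.

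For $w\ne0$, the polynomial (4) with $\sigma=1$ has no root on the imaginary axis. For small $w$ it has a positive root, so by continuity it has a root in the right half-plane for every $w\neq0$. The stable manifolds of these glides therefore have measure zero in their energy levels. The glide with $w=0$ accounts for only one level. Fubini's theorem completes the proof. ∎

## 5 Conclusions

Theorem 1 settles the existence of analytic integrals on $\mathcal X$ for every rigid skater satisfying the assumptions of Section 2.1. For diagonal inertia tensors it excludes the nonlinear integrals left open in [1]. For general tensors it shows that such an integral occurs with $A_1\ne0$ precisely in the family (5).

Theorem 2 proves that chaos appears for arbitrarily small imbalance. Theorem 3 shows that, under (14), no such recurrent motion can remain standing. In this model, an unbalanced skater almost surely needs active control to stay upright.

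Some questions remain open. We have not proved chaos for large $A_1$, or on a set of positive volume. On the exceptional hypersurfaces $G_0Q_0N_0=0$, our non-existence proofs use positions below the ice. They therefore do not exclude integrals that are analytic only in the standing region.

## References

[1] V. Gzenda and V. Putkaradze, Integrability and chaos in figure skating, *J. Nonlinear Sci.* 30 (2020); arXiv:1809.11146.

[2] M. Rhodes and V. Putkaradze, Trajectory tracing in figure skating, *Nonlinear Dynamics* 110 (2022).

[3] A. M. Bloch, *Nonholonomic Mechanics and Control*, Springer, 2003.

[4] V. V. Kozlov, *Symmetries, Topology and Resonances in Hamiltonian Mechanics*, Springer, 1996.

[5] S. D. Furta, On non-integrability of general systems of differential equations, *Z. Angew. Math. Phys.* 47 (1996).

[6] L. P. Shilnikov, A case of the existence of a denumerable set of periodic motions, *Soviet Math. Dokl.* 6 (1965).

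[7] J. Kennedy and J. A. Yorke, Topological horseshoes, *Trans. Amer. Math. Soc.* 353 (2001).

[8] E. Sovrano and F. Zanolin, The Ambrosetti–Prodi periodic problem: different routes to complex dynamics, arXiv:1709.05677.

[9] H. K. Moffatt and T. Tokieda, Celt reversals: a prototype of chiral dynamics, *Proc. Roy. Soc. Edinburgh Sect. A* 138 (2008).

[10] G. Grioli, Esistenza e determinazione delle precessioni regolari dinamicamente possibili per un solido pesante asimmetrico, *Ann. Mat. Pura Appl.* 26 (1947).

[11] D. Ruelle, An inequality for the entropy of differentiable maps, *Bol. Soc. Brasil. Mat.* 9 (1978).
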